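\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\divg}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Temperature fronts with critical velocity]{Optimal regularity of temperature fronts for the 3D viscous Boussinesq system with critical velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study temperature fronts for the 3D viscous Boussinesq system when the initial velocity is only in the critical space $H^{1/2}$, so that the flow need not be Lipschitz. We prove that the front keeps a finite area, that $C^{1,\gamma}$ regularity persists outside a set of Hausdorff dimension at most $2\gamma$, and that an initially bounded curvature stays square integrable up to a factor $\exp(-\varepsilon\sqrt{\log})$. The dimension and the square root are both optimal. In particular, the Willmore energy can become infinite instantly. For velocities with some extra integrability near the front, we give a necessary and sufficient condition for the persistence of $C^{1,\gamma}$, $W^{2,\infty}$ and $C^{2,\gamma}$ regularity.
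\end{abstract}

\maketitle

\section{Introduction}

We consider the Boussinesq system with viscosity and without heat diffusion,
\begin{equation}\label{eq:B}
\begin{cases}
\partial_t v+v\cdot\nabla v-\Delta v+\nabla p=\theta e_3,\qquad \divg v=0,\\
\partial_t\theta+v\cdot\nabla\theta=0,\\
(v,\theta)|_{t=0}=(v_0,\theta_0),
\end{cases}
\qquad (t,x)\in\R_+\times\R^3 .
\end{equation}
Here $v$ is the velocity, $\theta$ the temperature and $p$ the pressure. The system describes flows driven by buoyancy, and it contains the Navier--Stokes equations as the case $\theta=0$. In two dimensions smooth solutions are global, by the work of Chae \cite{Chae} and of Hou and Li \cite{HL}. In three dimensions, Danchin and Paicu \cite{DP} obtained global solutions for data that are small in critical norms.

A \emph{temperature front} is a solution starting from
\begin{equation}\label{eq:front}
\theta_0=\theta_1^*\one_{D_0}+\theta_2^*\one_{D_0^c}\in L^1\cap L^\infty(\R^3),
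\end{equation}
where $D_0$ is a bounded domain. If $\psi_t$ is the flow of $v$, the interface at time $t$ is the boundary of $D(t)=\psi_t(D_0)$. As for vortex patches \cite{Che,BC,GSR}, one asks how regular it is. Danchin and Zhang \cite{DZ} propagated $C^{1,\gamma}$ regularity. Gancedo and Garc\'ia-Ju\'arez treated $C^{1,\gamma}$, $W^{2,\infty}$ and $C^{2,\gamma}$ in two and three dimensions \cite{GG17,GG20}, and Chae, Miao and Xue \cite{CMX} reached all the classes $C^{k,\gamma}$ in the plane.

Our starting point is the main theorem of Lazar, Li and Xue \cite[Theorem 1.1]{LLX}. Its first part gives, for divergence-free $v_0\in H^{1/2}$ and $\theta_0\in L^1\cap L^s$, $s>3$, a unique solution on a maximal interval $[0,T^*)$, which satisfies in particular
\begin{equation}\label{eq:class}
v\in C([0,T];H^{1/2})\cap L^2(0,T;H^{3/2}\cap L^\infty)\qquad\text{for all }T<T^*.
\end{equation}
Moreover $T^*=\infty$ if $\|v_0\|_{L^{3,\infty}}+\|\theta_0\|_{L^1}$ is small. We always work with this solution. The second part of their theorem propagates $C^{1,\gamma}$, $W^{2,\infty}$ and $C^{k,\gamma}$ regularity of the front. It requires in addition that $v_0$ belong to $H^1$ and, respectively, to $W^{1,3}$, $W^{1,p}$ and $W^{k,p}$ with $p>3$. Miao and Yang \cite{MY} recently obtained bounds that are uniform for large Prandtl number, and lowered the condition for $C^{2,\gamma}$ to $p>3/(2-\gamma)$. In \cite{GG20} the assumptions are $v_0\in H^{1/2+\gamma+\varepsilon}$ for $C^{1,\gamma}$ and $v_0\in H^{3/2+\varepsilon}$ for $W^{2,\infty}$.

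All these results rest on the bound $\nabla v\in L^1_T(L^\infty)$. So does the recent work of \v{S}kondri\'c and Violini \cite{SV} on planar density patches with velocity in the critical space $\dot B^0_{2,1}$. For data in $H^{1/2}$ this bound fails already for the heat equation. The theory of Chemin and Lerner \cite{CL} then provides a H\"older continuous flow, which does not even control the area of the front.

Our goal is to remove the additional assumptions on $v_0$ and to find exactly what regularity remains. We use the following pointwise notions. Let $x\in\Sigma\subset\R^3$, and let $z\to0$ with $x+z\in\Sigma$. The set $\Sigma$ has a \emph{tangent plane} at $x$, with unit normal $\nu$, if $\nu\cdot z=o(|z|)$. It is \emph{$C^s$ at $x$}, where $1<s<3$, if
\begin{equation}\label{eq:ptw}
\nu\cdot z=Q(z)+O(|z|^s)\qquad\text{for some quadratic form }Q.
\end{equation}
If this holds with remainder $o(|z|^2)$, the restriction of $2Q$ to the tangent plane is the \emph{second fundamental form} $\II$, and its trace is the \emph{mean curvature} $H$. We write $\dim$ for Hausdorff dimension.

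\begin{theorem}\label{thm:main}
Let $v_0\in H^{1/2}(\R^3)$ be divergence-free, and let $\theta_0$ be as in \eqref{eq:front} with $\partial D_0\in C^1$. The following hold for $0\le t\le T<T^*$.
\begin{enumerate}[(1)]
\item The front $\partial D(t)$ is rectifiable, its area is bounded on $[0,T]$, and it has a tangent plane outside a set of dimension zero.
\item If $\partial D_0\in C^{1,\gamma}$, $0<\gamma<1$, then the set $\Sigma_\gamma(t)$ of points at which $\partial D(t)$ is not $C^{1+\gamma}$ satisfies
\[
\dim\Sigma_\gamma(t)\le2\gamma .
\]
\item If $\partial D_0\in W^{2,\infty}$ and $\theta_1^*,\theta_2^*$ are H\"older continuous, then $\psi_t\in L^\infty(0,T;W^{2,p}(\partial D_0))$ for all $p<2$. The front has a second fundamental form $\HH^2$-almost everywhere, and for every $\varepsilon>0$,
\begin{equation}\label{eq:orlicz}
\sup_{0\le t\le T}\int_{\partial D(t)}|\II|^2\exp\Big(-\varepsilon\sqrt{\log(2+|\II|)}\Big)\dd\HH^2<\infty .
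\end{equation}
\end{enumerate}
\end{theorem}

The dimension $2\gamma$ and the square root in \eqref{eq:orlicz} cannot be improved for any front, however smooth.

\begin{theorem}\label{thm:sharp}
Let $\theta_0$ be any front satisfying the assumptions of Theorem \ref{thm:main}(3).
\begin{enumerate}[(1)]
\item There are divergence-free $v_0$, arbitrarily small in $H^{1/2}$, such that $\dim\Sigma_\gamma(t)=2\gamma$ for all $\gamma\in(0,1)$ and all $t\in(0,T^*)$.
\item There are divergence-free $v_0$, arbitrarily small in $H^{1/2}$ and smooth outside one point, such that for all $\kappa\in(0,1/2)$ and all $t\in(0,T^*)$,
\[
\int_{\partial D(t)}H^2\exp\big(-\log^\kappa(2+|H|)\big)\dd\HH^2=\infty .
\]
\end{enumerate}
\end{theorem}

Thus the curvature always lies in $L^p$ for $p<2$, and it need not lie in $L^2$. Some condition on $v_0$ is therefore needed for the full persistence of regularity, and the next result identifies it. In its statement and proof, $C^s$ means $W^{s,\infty}$ when $s$ is an integer, and likewise for $C^{s-1}$. We denote by $n$ the outer normal of $D_0$.

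\begin{theorem}\label{thm:iff}
Let $1<s<3$, and let $\theta_0$ be as in \eqref{eq:front} with $\partial D_0\in C^s$. If $s\ge2$, assume that $\theta_1^*,\theta_2^*\in C^\mu$ with $\mu>0$ and $\mu\ge s-2$. Let $v_0\in H^{1/2}$ be divergence-free and belong to $L^q$ in a neighborhood of $\partial D_0$, where $6/(3-s)<q<\infty$. Let $U$ solve $-\Delta U=v_0$ in that neighborhood. The following are equivalent.
\begin{enumerate}[(i)]
\item $\partial D(t)\in C^s$ for some $t\in(0,T^*)$.
\item $\partial D(t)\in C^s$ for all $t\in[0,T^*)$.
\item The one-form $\xi\mapsto n\cdot\partial_\xi U$ on $\partial D_0$ is of class $C^{s-1}$.
\end{enumerate}
If $\partial D_0$ is smooth, (iii) is equivalent to $U\cdot n\in C^s(\partial D_0)$.
\end{theorem}

The assumptions made in \cite{LLX} for $C^{1,\gamma}$, $W^{2,\infty}$ and $C^{2,\gamma}$ give $U\in C^s$, hence (iii). But (iii) only concerns one scalar trace. For a smooth front it holds whenever $U$ is tangent to $\partial D_0$, and $v_0$ may then be unbounded near the front. We do not improve the lifespan or the smallness condition of \cite{LLX}, and we have no analogue of Theorem \ref{thm:iff} for $s\ge3$.

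Let us describe the proofs. To each point $x_0$ we attach a scale $\rho(x_0)$ below which the local $L^3$ norm of $v_0$ decays like a power of the radius. The function $1/\rho$ lies in weak $L^2$ on $\partial D_0$. Near the trajectory of $x_0$ the solution obeys subcritical bounds, in the spirit of the local smoothing of Jia and \v{S}ver\'ak \cite{JS}. The key step is the expansion
\[
\psi_t(x_0+y)-\psi_t(x_0)=\nabla\psi_t(x_0)\big(y+Z_t(y)\big)+O\big(\rho^{-1-o(1)}|y|^2\big),
\]
where $Z_t$ is the first-order Taylor remainder at $x_0$ of $U_t=\int_0^te^{\tau\Delta}v_0\dd\tau$. The main term is linear in $v_0$, and $U_t\in H^{5/2}$ has a trace in $H^2(\partial D_0)$. The pointwise expansions follow the method of Calder\'on and Zygmund \cite{CZ}; see \cite{CK} for the Stokes system. The first example in Theorem \ref{thm:sharp} is a lacunary series of the kind used in multifractal analysis \cite{Jaf}. The second borrows from Bourgain and Li \cite{BL} the idea of creating a large deformation with data that are small in a critical norm, and letting it act on a rapid oscillation.

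Section \ref{sec:prel} contains preliminary material. The expansion of the flow is proved in Section \ref{sec:exp}, Theorems \ref{thm:main} and \ref{thm:iff} in Section \ref{sec:prop}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. The appendix contains the proof of Lemma \ref{lem:global}.

\section{Preliminaries and auxiliary lemmas}\label{sec:prel}

We fix $T<T^*$ and write $B_r=B(0,r)$. Implicit constants may depend on $T$, on the data and on the exponents involved. They never depend on the base point $x_0$ or on the scale $\rho$.

\subsection{Global bounds and the flow}
Let $\mathbb P$ be the Leray projector. The kernel $K(t)$ of $e^{t\Delta}\mathbb P$ satisfies the classical estimates (see \cite{Lem,BCD})
\begin{gather}
|\nabla^jK(t,x)|\lesssim(|x|+\sqrt t)^{-3-j},\label{eq:K}\\
\|\nabla K(t)*f\|_{C^{\alpha'}}\lesssim t^{-(1+\alpha'-\alpha)/2}\|f\|_{C^\alpha},\qquad 0\le\alpha\le\alpha',\quad t\lesssim1,\label{eq:smooth}
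\end{gather}
where $C^0$ stands for $L^\infty$. By \eqref{eq:class} and \cite{DL}, the transport equation has a unique solution, whose Lebesgue norms are conserved. We write $v=h+w+b$, where
\[
h=e^{t\Delta}v_0,\qquad w=-\int_0^tK(t-\tau)*\divg(v\otimes v)\dd\tau,\qquad b=\int_0^tK(t-\tau)*(\theta e_3)\dd\tau .
\]
The following bounds are of a standard type. The better regularity of $w$ is familiar for the Navier--Stokes equations \cite{CP,BCD}.

\begin{lemma}\label{lem:global}
The following hold on $(0,T]$.
\begin{enumerate}[(1)]
\item For $j\ge0$, the function $t^{(j+1)/2}\|\nabla^jh(t)\|_{L^\infty}$ is bounded, tends to $0$ as $t\to0$, and belongs to $L^2(\mathrm dt/t)$. Moreover $b\in L^\infty_T(C^\alpha)$ for all $\alpha<2$.
\item $\|v(t)\|_{L^\infty}\lesssim t^{-1/2}$, and $t^{1/4}\|v(t)\|_{L^6}\to0$ as $t\to0$.
\item $\nabla w\in L^1_T(L^\infty)$.
\end{enumerate}
\end{lemma}

For $0<\rho\le1$, set
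\[
\Lambda(\rho)=\exp\int_{\rho^2}^1\|\nabla h(t)\|_{L^\infty}\dd t .
\]
Apply the Cauchy--Schwarz inequality on $(\rho^2,t_0)$ with $t_0$ small, and use Lemma \ref{lem:global}(1). This gives
\begin{equation}\label{eq:Lambda}
\Lambda(\rho)\le C_\eta\exp\big(\eta\sqrt{\log(1/\rho)}\big)\qquad\text{for every }\eta>0.
\end{equation}

\begin{lemma}\label{lem:flow}
The field $v$ has a unique flow $\psi_t$, which consists of measure-preserving homeomorphisms, and $\theta(t)=\theta_0\circ\psi_t^{-1}$. Each $\psi_t$ preserves Hausdorff dimension.
\end{lemma}

\begin{proof}
Integral curves exist in both time directions by Carath\'eodory's theorem. Before time $\rho^2$ they move by at most $C\rho$. From time $\rho^2$ on, the flow is bi-Lipschitz with constant $C\Lambda(\rho)$. The distance $d(t)$ between two integral curves therefore satisfies
\[
d(t)\lesssim\Lambda(\rho)(d(0)+\rho),\qquad d(0)\lesssim\rho+\Lambda(\rho)d(t).
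\]
By \eqref{eq:Lambda}, this gives uniqueness and shows that $\psi_t^{\pm1}$ are locally H\"older continuous of every exponent less than $1$. Hence dimension is preserved. The map $\psi_t$ preserves measure as a uniform limit of the flows started at positive times. The formula for $\theta$ follows from uniqueness for the transport equation.
\end{proof}

\subsection{The regularity scale}
For $0<\delta<1$, define
\[
\rho_\delta(x)=\max\big\{\rho\in[0,1]:\ \rho^\delta\|v_0\|_{L^3(B(x,r))}\le r^\delta\ \text{for all }r>0\big\}.
\]
This function is upper semicontinuous.

\begin{lemma}\label{lem:scale}
We have $\dim\{\rho_\delta=0\}\le2\delta$ and $\HH^2(\partial D_0\cap\{\rho_\delta<\rho\})\lesssim\rho^2$.
\end{lemma}

\begin{proof}
Since $v_0\in H^{1/2}$, the measure
\[
\mathfrak m(E)=\int_E\int_{\R^3}\frac{|v_0(x)-v_0(x')|^2}{|x-x'|^4}\dd x'\dd x
\]
is finite. Let $\bar v_r$ be the average of $v_0$ on $B(x,r)$. The fractional Sobolev--Poincar\'e inequality gives $\|v_0-\bar v_r\|_{L^3(B(x,r))}\lesssim\mathfrak m(B(x,r))^{1/2}$.

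Suppose that $\mathfrak m(B(x,r))\le c^2(r/\rho)^{2\delta}$ for all $r\le1$. Then $|\bar v_r-\bar v_{r/2}|\lesssim c\rho^{-\delta}r^{\delta-1}$. Summing over dyadic radii and using $\delta<1$, we get
\[
\|v_0\|_{L^3(B(x,r))}\le C\big(r+c(r/\rho)^\delta\big),\qquad r\le1.
\]
If $c$ is a small fixed constant and $\rho$ is small, this implies $\rho_\delta(x)\ge\rho$. By Vitali's lemma, $\{\rho_\delta<\rho\}$ is therefore covered by balls $B(x_i,5r_i)$ with $\sum_i(r_i/\rho)^{2\delta}\lesssim\mathfrak m(\R^3)$. Letting $\rho\to0$ gives the first claim. The second follows from $\sum_i(r_i/\rho)^2\lesssim1$.
\end{proof}

\subsection{Pointwise differentiability}
We use two classical facts \cite{CZ,Cam}.

\begin{lemma}\label{lem:CZ}
Let $f$ be a function on a disc in $\R^2$.
\begin{enumerate}[(1)]
\item If $f\in W^{2,p}$, $1<p<\infty$, then at almost every $\xi_0$ it has a second-order Taylor expansion with remainder $o(|\xi-\xi_0|^2)$. Moreover, for some $g$ with $\|g\|_{L^p}\lesssim\|f\|_{W^{2,p}}$,
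\[
|f(\xi)-f(\xi_0)-\nabla f(\xi_0)(\xi-\xi_0)|\le g(\xi_0)|\xi-\xi_0|^2\qquad\text{for all }\xi .
\]
\item Let $0<s<3$. Suppose that for every $\xi_0$ there is a polynomial $P_{\xi_0}$ of degree at most $2$ with $|f(\xi)-P_{\xi_0}(\xi)|\le C|\xi-\xi_0|^s$, where $C$ and the coefficients are bounded uniformly. Then $f$ is locally $C^s$, or $W^{s,\infty}$ if $s$ is an integer.
\end{enumerate}
\end{lemma}

In (1), after extending $f$, one may take $g=C(\mathcal M|\nabla^2f|^{p_1})^{1/p_1}$ with $1<p_1<p$, where $\mathcal M$ is the maximal operator. This works because $W^{2,p_1}\subset L^\infty$ in the plane.

\section{Expansion of the flow along a trajectory}\label{sec:exp}

In this section we fix $\delta\in(0,1)$, a point $x_0$, and a scale $0<\rho\le\rho_\delta(x_0)$. We translate so that $x_0=0$, and set
\[
\Lambda=\Lambda(\rho),\qquad\omega(r)=\min\{1,(r/\rho)^\delta\},\qquad\Omega(t,x)=\omega(|x|+\sqrt t).
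\]
Then $\|v_0\|_{L^3(B_r)}\lesssim\omega(r)$ and $\Omega\gtrsim t^{\delta/2}$. We also have
\begin{equation}\label{eq:weight}
\Omega(\tau,x')\le\Omega(t,x)\big(1+|x-x'|/\sqrt t\big)^\delta\qquad\text{for }\tau\le t .
\end{equation}
We write $f\lessapprox g$ if $f\le C\Lambda^Cg$.

\subsection{Weighted estimates for the velocity}
Define the scaled local H\"older norm
\[
|f|_\alpha(t,x)=\|f(t,x+\sqrt t\,\cdot)\|_{C^\alpha(B_1)} .
\]

\begin{lemma}\label{lem:local}
For $j\ge0$, $0\le\alpha<2$ and $1\le m<2$, we have on $(0,T]\times\R^3$
\[
|\nabla^jh|\lesssim t^{-(j+1)/2}\Omega,\qquad|v|_\alpha\lesssim t^{-1/2}\Omega,\qquad|\nabla w|_\alpha\lesssim t^{-1}\Omega^m .
\]
\end{lemma}

\begin{proof}
$\bullet$ Step 1: the linear terms. H\"older's inequality on dyadic annuli around $x$ gives
\[
|\nabla^jh(t,x)|\lesssim t^{-(j+1)/2}\sum_{k\ge0}4^ke^{-c4^k}\omega(|x|+2^k\sqrt t)\lesssim t^{-(j+1)/2}\Omega(t,x).
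\]
Also $|b|_\alpha\lesssim1\lesssim t^{-1/2}\Omega$ for $\alpha<2$.

$\bullet$ Step 2: the bound for $|v|$. For $\epsilon>0$, let $P$ be the supremum of $\sqrt t\,|v|/(\Omega+\epsilon)$ on $(0,t_0]\times\R^3$. It is finite by Lemma \ref{lem:global}. The function $(|x|+\sqrt\sigma)^{-4}(1+|x|/\sqrt\sigma)^\delta$ has $L^{6/5}$ norm $C\sigma^{-3/4}$. Hence \eqref{eq:K} and \eqref{eq:weight} yield
\[
|w(t,x)|\lesssim P\,(\Omega(t,x)+\epsilon)\int_0^t(t-\tau)^{-3/4}\tau^{-1/2}\|v(\tau)\|_{L^6}\dd\tau .
\]
It follows that $P\le C+CP\sup_{\tau\le t_0}\tau^{1/4}\|v(\tau)\|_{L^6}$. Choose $t_0$, independently of $x_0$ and $\rho$, so that the last term is at most $P/2$, and let $\epsilon\to0$. We obtain $|v|\lesssim t^{-1/2}\Omega$ for $t\le t_0$. For $t\ge t_0$ the same bound holds because $\Omega\gtrsim1$.

$\bullet$ Step 3: derivatives. Fix $(t,x)$ and split $w(t)=w_1+w_2$ according to $\tau<t/2$ or $\tau>t/2$. We have $|v|^2\lesssim\tau^{-m/2}\Omega^m|v|^{2-m}$, and $|v|^{2-m}$ is bounded in $L^{3/(2-m)}$. By H\"older's inequality and \eqref{eq:weight},
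\[
|\nabla^jw_1|\lesssim t^{1-m/2}\,\Omega^m\,\big\|(|\cdot|+\sqrt t)^{-4-j}(1+|\cdot|/\sqrt t)^{m\delta}\big\|_{L^{3/(1+m)}}\lesssim t^{-(j+1)/2}\Omega^m,
\]
provided that $4+j-m\delta>1+m$. This condition holds if $j\ge1$, and also if $j=0$ and $m=1$.

Assume now that $|v|_\alpha\lesssim t^{-1/2}\Omega$ for some $\alpha\ge0$, so that $|v\otimes v|_\alpha\lesssim t^{-1}\Omega^2$. In $w_2$, split $v\otimes v$ with a smooth cutoff equal to $1$ on $B(x,2\sqrt t)$ and supported in $B(x,4\sqrt t)$. By \eqref{eq:smooth} and scaling, the inner part contributes $O(t^{-1/2}\Omega^2)$ to $|w_2|_{\alpha'}$ for every $\alpha'<\alpha+1$. The derivatives of order $j$ of the outer contribution are bounded on $B(x,\sqrt t)$ by
\[
C\int_{|x'-x|>2\sqrt t}|x-x'|^{-4-j}\,\Omega(t,x')^2\dd x' .
\]
This is $O(t^{-(j+1)/2}\Omega^2)$ for $j\ge1$. For $j=0$ it is $O(t^{-1/2}\Omega)$, since $\Omega^2\le\Omega$. Consequently
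\[
|v|_{\alpha'}\lesssim t^{-1/2}\Omega\quad\text{for }\alpha'<\min\{\alpha+1,2\},\qquad|\nabla w|_{\alpha''}\lesssim t^{-1}\Omega^m\quad\text{for }0\le\alpha''<\alpha .
\]
Starting from $\alpha=0$, three applications of this implication prove the lemma.
\end{proof}

\subsection{The first-order expansion}
For $y\in\R^3$ we write
\[
r=|y|,\qquad X(t)=\psi_t(0),\qquad z(t)=\psi_t(y)-X(t).
\]
Since $|\psi_t(y)-y|\lesssim\sqrt t$, Lemma \ref{lem:local} gives
\begin{equation}\label{eq:drift}
|\psi_t(y)-y|\lesssim\sqrt t\,\omega(r+\sqrt t),\qquad|X(t)|\lesssim\sqrt t\,\omega(\sqrt t).
\end{equation}
It also gives, for every $x\in\R^3$,
\begin{equation}\label{eq:ptLip}
|v(t,X+x)-v(t,X)|\lesssim t^{-1}\omega(\sqrt t)\,|x| .
\end{equation}
Indeed, for $|x|\le\sqrt t$ we use the bound on $\nabla v$. For $|x|\ge\sqrt t$ we use the bound on $v$ and $\omega(|x|)\le\omega(\sqrt t)|x|/\sqrt t$.

The coefficient in \eqref{eq:ptLip} is integrable in time. We may thus define $A(t)$ by $A'=\nabla v(t,X)A$, $A(0)=\Id$, and then $\det A=1$. Apply Gr\"onwall's inequality, with \eqref{eq:ptLip} for $t\le\rho^2$ and with Lemma \ref{lem:global} for $t\ge\rho^2$. We find
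\begin{equation}\label{eq:dist}
\Lambda^{-1}r\lesssim|z|\lesssim\Lambda r,\qquad|z-y|\lesssim\Lambda\,\omega(\sqrt t)\,r,\qquad|A^{\pm1}-\Id|\lesssim\Lambda\,\omega(\sqrt t).
\end{equation}
Let $R_xf(z)=f(x+z)-f(x)-\nabla f(x)z$. Differentiating $A^{-1}z$ gives
\begin{equation}\label{eq:id}
A^{-1}(t)z(t)-y=\int_0^tA^{-1}R_Xv(z)\dd\tau ,
\end{equation}
where everything under the integral is evaluated at time $\tau$. We set
\[
U_t=\int_0^th(\tau)\dd\tau,\qquad Z_t(y)=\int_0^tR_0h(y)\dd\tau .
\]

\begin{lemma}\label{lem:first}
For $0<a\le\delta$, $t\le T$ and $y\in\R^3$, we have $|z-Ay|+|Z_t(y)|\lessapprox r(r/\rho)^a$. In particular $\psi_t$ and $U_t$ are differentiable at $0$, with $\nabla\psi_t(0)=A(t)$, $Z_t=R_0U_t$ and $|\nabla U_t(0)|\lessapprox1$.
\end{lemma}

\begin{proof}
Fix $\beta\in(\delta,1)$. By \eqref{eq:ptLip}, \eqref{eq:dist} and the bound on $|v|_{1+\beta}$,
\[
|R_Xv(z)|\lessapprox r\,\tau^{-1}\omega(\sqrt\tau)\min\{1,(r/\sqrt\tau)^\beta\}.
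\]
The same bound holds for $R_Xh(z)$ and $R_0h(y)$. We use $\omega(\sqrt\tau)\le(\sqrt\tau/\rho)^a$ and integrate in $\tau$. Finally, $\nabla U_t(0)=\int_0^t\nabla h(\tau,0)\dd\tau=O(1+\log\Lambda)$.
\end{proof}

From now on $0\in\partial D_0$, and $n$ is the normal at $0$. We put
\begin{equation}\label{eq:nu}
J=|A^{-T}n|,\qquad\nu=J^{-1}A^{-T}n,\qquad\text{so that}\qquad J\,\nu\cdot z=n\cdot A^{-1}z .
\end{equation}

\subsection{The buoyancy term}

\begin{lemma}\label{lem:buoy}
Let $0<\gamma\le\delta$, $\partial D_0\in C^{1,\gamma}$ and $\theta_1^*,\theta_2^*\in C^\gamma$. There are quadratic maps $P_t$, with $|P_t|\lessapprox\rho^{-1}$, such that
\[
|R_{X(t)}b(t)(z)-P_t(z)|\lessapprox\rho^{-1}t^{-1/2}|z|^{2+\gamma}\qquad\text{whenever }X(t)+z\in\partial D(t).
\]
\end{lemma}

\begin{proof}
$\bullet$ Step 1: decomposition of the temperature. Unless $|n\cdot y|\le C|y|^{1+\gamma}$, a point $y$ lies in $D_0$ exactly when $n\cdot y<0$. By Lemma \ref{lem:first}, \eqref{eq:dist} and \eqref{eq:nu}, there is thus a number $G=C\Lambda^C\rho^{-1}$ such that $\partial D(\tau)-X(\tau)$ lies in the layer $\{|\nu(\tau)\cdot x|\le G|x|^{1+\gamma}\}$, and
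\[
\theta(\tau,X(\tau)+x)=\theta_1^*(0)+\big(\theta_2^*(0)-\theta_1^*(0)\big)\one_{\{\nu(\tau)\cdot x>0\}}+f(\tau,x),
\]
where $f$ is bounded and $|f|\lesssim G|x|^\gamma$ outside the layer. Hence, for all $\lambda,\ell>0$ and all $x'$,
\begin{equation}\label{eq:morrey}
\int_{B_\lambda\cap B(x',\ell)}|f(\tau,x)|\dd x\lesssim G\lambda^{1+\gamma}\min\{\ell,\lambda\}^2 .
\end{equation}
Write $\sigma=t-\tau$. Since $|X'|\lesssim\tau^{-1/2}$ and $|\nu'|\lesssim|\nabla v(\tau,X)|\lesssim\tau^{-1}$, we have
\begin{equation}\label{eq:time}
|X(t)-X(\tau)|\lesssim\sigma/\sqrt t\le\sqrt\sigma,\qquad|\nu(t)-\nu(\tau)|\lesssim\sqrt{\sigma/t}.
\end{equation}
The shifted kernel $\widetilde K(x)=K(\sigma,x+X(t)-X(\tau))$ therefore satisfies \eqref{eq:K} at time $\sigma$, and
\[
R_{X(t)}b(t)(z)=\int_0^t\!\!\int_{\R^3}R_{-x}\widetilde K(z)\,e_3\,\theta(\tau,X(\tau)+x)\dd x\dd\tau .
\]
The function $x\mapsto R_{-x}\widetilde K(z)$ is integrable with mean zero, because $\nabla K$ is. So the constant $\theta_1^*(0)$ contributes nothing.

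$\bullet$ Step 2: the contribution of $f$. Consider the quadratic map $\frac12\iint\nabla^2\widetilde K(-x)[z,z]\,e_3f\dd x\dd\tau$. Summing over dyadic shells $|x|\approx\lambda$ and using \eqref{eq:morrey}, we bound its coefficients by
\[
C\sum_\lambda\min\{G\lambda^\gamma,\lambda^{-2}\}\lesssim G .
\]
After we subtract it, the kernel becomes $\widetilde K(z-x)$ minus its Taylor polynomial of degree two in $z$. A shell with $\lambda\ge2|z|$ contributes $O(G|z|^3\lambda^{\gamma-1})$. On a shell with $\lambda\le2|z|$, the Taylor term of degree $j\le2$ contributes $O(G|z|^j\lambda^{2+\gamma-j})$. Both sums are $O(G|z|^{2+\gamma})$. For the remaining term, \eqref{eq:morrey} with $x'=z$ gives
\[
\int_0^t\!\!\int_{B_{2|z|}}|\widetilde K(z-x)||f|\dd x\dd\tau\lesssim G|z|^{1+\gamma}\int_0^\infty\min\{\sigma^{-1/2},|z|^2\sigma^{-3/2}\}\dd\sigma\lesssim G|z|^{2+\gamma}.
\]

$\bullet$ Step 3: the half-space. The convolution of an integrable kernel with a bounded function of $\nu\cdot x$ depends only on the Fourier transform of the kernel on the line $\R\nu$. On this line the symbol of $\mathbb P$ is $\Id-\nu\otimes\nu$. Let $\Phi(\xi)=(4\pi)^{-1/2}\int_{-\infty}^\xi e^{-\zeta^2/4}\dd\zeta$. The half-space then contributes a constant multiple of
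\[
\int_0^tR_{\xi_0}\Phi(\xi)\,\big(\Id-\nu(\tau)\otimes\nu(\tau)\big)e_3\dd\tau,\qquad
\xi=\frac{\nu(\tau)\cdot z}{\sqrt\sigma},\quad\xi_0=\frac{\nu(\tau)\cdot(X(t)-X(\tau))}{\sqrt\sigma}.
\]
Since $\Phi''(0)=0$, \eqref{eq:time} gives $|\Phi''(\xi_0)|\lesssim\sqrt{\sigma/t}$. The term $\frac12\Phi''(\xi_0)\xi^2$ therefore produces a quadratic map with bounded coefficients. Separating the cases $|\xi|\le1$ and $|\xi|\ge1$, we see that
\[
\big|R_{\xi_0}\Phi(\xi)-\tfrac12\Phi''(\xi_0)\xi^2\big|\lesssim\min\{|\xi|,|\xi|^3\}+\sqrt{\sigma/t}\,|\xi|^{2+\gamma}.
\]
The last term has integral $O(t^{-\gamma/2}|z|^{2+\gamma})$, because $\gamma<1$. Let $d=|\nu(t)\cdot z|$. By \eqref{eq:time}, $|\xi|\le d/\sqrt\sigma+C|z|/\sqrt t$, and hence
\[
\int_0^t\min\{|\xi|,|\xi|^3\}\dd\tau\lesssim d^2+t\,(|z|/\sqrt t)^{2+\gamma}.
\]
On the front, $d^2\le d|z|\le G|z|^{2+\gamma}$. This completes the proof.
\end{proof}

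\subsection{The second-order expansion}

\begin{proposition}\label{prop:exp}
Let $0<a<2\delta$, $a\ne1$. If $a>1$, assume that $\partial D_0\in C^{1,a-1}$ and $\theta_1^*,\theta_2^*\in C^{a-1}$. There are quadratic maps $Q_t$, with $|Q_t|\lessapprox\rho^{-1}$ and $Q_t=0$ if $a<1$, such that
\begin{equation}\label{eq:exp}
|A^{-1}z-y-Z_t(y)-Q_t(y)|\lessapprox r(r/\rho)^a\qquad\text{for }y\in\partial D_0,\ t\le T .
\end{equation}
In particular, if $\delta>1/2$, $\partial D_0\in W^{2,\infty}$ and $\theta_1^*,\theta_2^*$ are H\"older continuous, then
\begin{equation}\label{eq:exp2}
|A^{-1}z-y-Z_t(y)|\lessapprox\rho^{-1}r^2\qquad\text{for }y\in\partial D_0,\ t\le T .
\end{equation}
\end{proposition}

\begin{proof}
We estimate the right-hand side of \eqref{eq:id}, and begin with $b$. If $a<1$, then $|R_Xb(z)|\lessapprox r^{1+a}$, which is enough. If $a>1$, we apply Lemmas \ref{lem:buoy} and \ref{lem:first} with the exponent $a-1<\delta$. They give
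\[
|R_Xb(z)-P_\tau(Ay)|\lessapprox\tau^{-1/2}r(r/\rho)^a,
\]
and we include $\int_0^tA^{-1}P_\tau(Ay)\dd\tau$ in $Q_t(y)$. It remains to study the time integral of
\[
E=A^{-1}R_X(h+w)(z)-R_0h(y).
\]
Choose $m\in[1,2)$ with $m\delta>a$, and $\beta\in(0,1)$ with $1+\beta>a$. Note that $\omega(\ell)^m\le\min\{1,(\ell/\rho)^a\}$ for all $\ell>0$.

$\bullet$ Step 1: times $\tau\le r^2$. We write
\begin{align*}
E={}&(A^{-1}-\Id)R_Xh(z)+[h(X+z)-h(y)]-[h(X)-h(0)]\\
&-[\nabla h(X)z-\nabla h(0)y]-A^{-1}\nabla w(X)z+A^{-1}[w(X+z)-w(X)].
\end{align*}
By Lemma \ref{lem:local}, \eqref{eq:drift} and \eqref{eq:dist},
\[
|E|\lessapprox r\tau^{-1}\omega(\sqrt\tau)^m+\tau^{-1/2}\omega(r)^2+\min\{\tau^{-1/2},\,r\tau^{-1}\omega(r)^m\}.
\]
The minimum comes from the last bracket, which we estimate either by $\|w\|_{L^\infty}\lesssim\tau^{-1/2}$ or by the gradient bound. With $\vartheta=a/(m\delta)<1$, it is at most $\tau^{-1/2}(r/\sqrt\tau)^\vartheta(r/\rho)^a$. Hence the integral of $|E|$ over these times is $\lessapprox r(r/\rho)^a$.

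$\bullet$ Step 2: times $\tau\ge r^2$. All the points involved now lie in a ball of radius $C\Lambda\sqrt\tau$ around $0$, where $\Omega\lessapprox\omega(\sqrt\tau)$. Define
\[
e(y')=A^{-1}R_X(h+w)(Ay')-R_0h(y'),\qquad|y'|\le\sqrt\tau .
\]
By Lemma \ref{lem:first} with the exponent $a/2$,
\[
|E-e(y)|\lessapprox r\tau^{-3/2}\omega(\sqrt\tau)\,|z-Ay|\lessapprox r^2\tau^{-3/2}(\sqrt\tau/\rho)^{a/2}(r/\rho)^{a/2}.
\]
The integral of this over $\tau\ge r^2$ is $\lessapprox r(r/\rho)^a$.

The function $e$ and its gradient vanish at $0$, and its Hessian is
\[
A^{-1}\nabla^2h(X+Ay')[A\cdot,A\cdot]-\nabla^2h(y')+A^{-1}\nabla^2w(X+Ay')[A\cdot,A\cdot].
\]
We have $|A^{\pm1}-\Id|\lessapprox\omega(\sqrt\tau)$ and $|X+Ay'-y'|\lessapprox\sqrt\tau\,\omega(\sqrt\tau)$. So the difference of the first two terms gains a factor $\omega(\sqrt\tau)$, and so does its gradient. Lemma \ref{lem:local} now gives
\[
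\|\nabla^2e\|_{L^\infty}+\tau^{\beta/2}[\nabla^2e]_{C^\beta}\lessapprox\tau^{-3/2}\omega(\sqrt\tau)^m .
\]
Setting $e_2=\frac12\nabla^2e(0)$, we obtain
\[
|e(y)-e_2[y,y]|\lessapprox r^{2+\beta}\tau^{-(3+\beta)/2}(\sqrt\tau/\rho)^a,\qquad|e_2|\lessapprox\tau^{-3/2}\min\{1,(\sqrt\tau/\rho)^a\}.
\]
The first bound has integral $\lessapprox r(r/\rho)^a$ over $\tau\ge r^2$. If $a<1$, so does $r^2|e_2|$, and \eqref{eq:exp} follows. If $a>1$, we add $\int_0^te_2[y,y]\dd\tau$ to $Q_t(y)$. Its coefficients are $\lessapprox\rho^{-1}$, and the times $\tau\le r^2$ contribute $\lessapprox r(r/\rho)^a$ to it. This proves \eqref{eq:exp}.

To get \eqref{eq:exp2}, use \eqref{eq:exp} with $a$ slightly larger than $1$ when $r\le\rho$, and with $a=1/2$ when $r\ge\rho$.
\end{proof}

\section{Propagation of the regularity of the temperature fronts}\label{sec:prop}

The quantities $A$, $J$, $\nu$ and $Z_t$ now depend on the base point $x_0\in\partial D_0$. We write $z=\psi_t(x_0+y)-\psi_t(x_0)$.

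\subsection{Area and $C^{1,\gamma}$ regularity}
We prove parts (1) and (2) of Theorem \ref{thm:main}. Let $\mathcal N=\bigcap_{k\ge2}\{\rho_{1/k}=0\}$. By Lemmas \ref{lem:scale} and \ref{lem:flow}, both $\mathcal N$ and $\psi_t(\mathcal N)$ have dimension zero. If $x_0\in\partial D_0\setminus\mathcal N$, then Lemma \ref{lem:first}, \eqref{eq:dist} and \eqref{eq:nu} show that $\partial D(t)$ has a tangent plane at $\psi_t(x_0)$. Its normal is $\nu$, uniquely up to sign.

The complement of $\mathcal N$ is the union of the closed sets $\{\rho_{1/k}\ge1/l\}$, and $\psi_t$ is Lipschitz on each of them by \eqref{eq:dist}. Thus $\partial D(t)$ is rectifiable. Since $\det A=1$, the area formula reads
\begin{equation}\label{eq:area}
\HH^2(\psi_t(E))=\int_EJ\dd\HH^2\qquad\text{for Borel sets }E\subset\partial D_0 .
\end{equation}
Here $J\lesssim\Lambda(\rho_{1/2})$, which is integrable by \eqref{eq:Lambda} and Lemma \ref{lem:scale}. This proves (1).

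If $\partial D_0\in C^{1,\gamma}$ and $\rho_\gamma(x_0)>0$, Lemma \ref{lem:first} gives $J\nu\cdot z=n\cdot y+O(r^{1+\gamma})=O(|z|^{1+\gamma})$ on the front. Hence $\Sigma_\gamma(t)\subset\psi_t(\{\rho_\gamma=0\})$, and (2) follows from Lemmas \ref{lem:scale} and \ref{lem:flow}.\qed

\subsection{Integrability of the curvature}
We prove part (3). Take $\delta=2/3$, and let $\varphi\in W^{2,\infty}$ be a local graph parametrization of $\partial D_0$ over a disc. The fields $U_t$ are bounded in $H^{5/2}(\R^3)$. A $W^{2,\infty}$ change of variables preserves $H^{3/2}$, so the trace $(\nabla U_t)\circ\varphi$ is bounded in $H^1$. Hence $U_t\circ\varphi$ is bounded in $H^2$.

For $x_0=\varphi(\xi_0)$ and $y=\varphi(\xi)-x_0$, we have
\[
y+Z_t(y)=\big(\Id-\nabla U_t(x_0)\big)\big(\varphi(\xi)-\varphi(\xi_0)\big)+U_t\circ\varphi(\xi)-U_t\circ\varphi(\xi_0).
\]
Let $g_t\in L^2$ be the function that Lemma \ref{lem:CZ}(1) associates with $U_t\circ\varphi$, and set $F=g_t+1/(\rho_\delta\circ\varphi)\ge1$. By Lemma \ref{lem:scale} and \eqref{eq:Lambda}, uniformly in $t\le T$,
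\begin{equation}\label{eq:F}
|\{F>\lambda\}|\lesssim\lambda^{-2},\qquad\Lambda(\rho_\delta\circ\varphi)\le C_\eta e^{\eta\sqrt{\log F}}\quad\text{for every }\eta>0.
\end{equation}
Let $f=\psi_t\circ\varphi$. By \eqref{eq:exp2}, for almost every $\xi_0$ and all $\xi$,
\[
|f(\xi)-f(\xi_0)-\nabla f(\xi_0)(\xi-\xi_0)|\lessapprox F(\xi_0)|\xi-\xi_0|^2 .
\]
By \eqref{eq:F}, the second difference quotients of $f$ are therefore bounded in $L^p$ for $1<p<2$. So $f$ is bounded in $W^{2,p}$ on smaller discs.

By Lemma \ref{lem:CZ}(1), $f$ has a second-order expansion almost everywhere. Its differential $A\nabla\varphi$ has rank two. In view of \eqref{eq:area}, $\II$ exists almost everywhere on $\partial D(t)$, and $|\II|\circ f\lessapprox F$.

We may assume $\varepsilon\le1$, so that the integrand of \eqref{eq:orlicz} increases with $|\II|$. By \eqref{eq:area} and \eqref{eq:F} with $\eta$ small, the contribution of the chart to \eqref{eq:orlicz} is at most
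\[
C\int F^2e^{-\frac\varepsilon2\sqrt{\log F}}\dd\xi\lesssim\sum_{k\ge0}e^{-\frac\varepsilon2\sqrt k}<\infty .
\]
Here we summed over the sets $\{e^k\le F<e^{k+1}\}$. Finitely many charts cover $\partial D_0$, so Theorem \ref{thm:main} is proved.\qed

\subsection{The criterion for $C^{1,\gamma}$, $W^{2,\infty}$ and $C^{2,\gamma}$ regularity}
We prove Theorem \ref{thm:iff}. Fix $t\in(0,T^*)$. It suffices to show that $\partial D(t)\in C^s$ if and only if (iii) holds.

Let $\delta=1-3/q$, so that $s<1+2\delta<2+\delta$. By H\"older's inequality, $\rho_\delta$ is bounded below on $\partial D_0$. The estimates of Section \ref{sec:exp} are thus uniform in $x_0\in\partial D_0$. Near $\partial D_0$ we have $U\in W^{2,q}_{\mathrm{loc}}\subset C^{1,\delta}_{\mathrm{loc}}$, and $U_t-U$ is smooth because $\Delta(U_t-U)=e^{t\Delta}v_0$.

$\bullet$ Step 1: a pointwise condition. Let $\varphi\in C^s$ be a graph parametrization, and let $\delta'=\min\{\delta,s-1\}$. By Lemmas \ref{lem:first} and \ref{lem:CZ}(2), $\psi_t\circ\varphi$ is an embedding of class $C^{1,\delta'}$. Write $\partial D(t)$ locally as a graph and apply Lemma \ref{lem:CZ}(2) again. We see that $\partial D(t)\in C^s$ if and only if \eqref{eq:ptw} holds at all its points with uniform constants.

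By \eqref{eq:nu} and Proposition \ref{prop:exp}, used with $a=s-1$ or, if $s=2$, in the form \eqref{eq:exp2},
\[
J\nu\cdot z=n\cdot y+n\cdot Z_t(y)+n\cdot Q_t(y)+O(r^s).
\]
On $\partial D_0$, the term $n\cdot y$ is a quadratic form up to $O(r^s)$. Since $z=Ay+O(r^{1+\delta})$, quadratic forms in $y$ and in $z$ correspond up to $O(r^s)$. So $\partial D(t)\in C^s$ if and only if $n\cdot Z_t(y)$ is a quadratic form up to $O(r^s)$, uniformly in $x_0$.

Put $u=U\circ\varphi\in C^{1,\delta'}$, and regard $n\in C^{s-1}$ as a function of $\xi$. Since $Z_t=R_{x_0}U_t$, the last condition is equivalent to the existence, in each chart, of polynomials $P_{\xi_0}$ of degree at most $2$, with bounded coefficients, such that
\begin{equation}\label{eq:P}
|n(\xi_0)\cdot u(\xi)-P_{\xi_0}(\xi)|\lesssim|\xi-\xi_0|^s .
\end{equation}

$\bullet$ Step 2: equivalence with (iii). Condition (iii) says that $g=n\cdot\nabla u\in C^{s-1}$. Since $\min\{1,s-1\}+\delta'\ge s-1$, we have
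\[
n(\xi_0)\cdot\nabla u(\xi)=g(\xi)-\big(n(\xi)-n(\xi_0)\big)\cdot\nabla u(\xi_0)+O(|\xi-\xi_0|^{s-1}).
\]
If $g\in C^{s-1}$, integration along the segment from $\xi_0$ to $\xi$ gives \eqref{eq:P}.

Conversely, assume \eqref{eq:P}, and let $d=|\xi_1-\xi_0|$. On the disc of radius $d$ around $\xi_1$, the polynomial
\[
P_{\xi_1}(\xi)-P_{\xi_0}(\xi)-\big(n(\xi_1)-n(\xi_0)\big)\cdot\big(u(\xi_0)+\nabla u(\xi_0)(\xi-\xi_0)\big)
\]
is $O(d^s)$. Its gradient at $\xi_1$ is therefore $O(d^{s-1})$. As $\nabla P_{\xi_1}(\xi_1)=g(\xi_1)$, this means that
\[
g(\xi_1)=\nabla P_{\xi_0}(\xi_1)+\big(n(\xi_1)-n(\xi_0)\big)\cdot\nabla u(\xi_0)+O(d^{s-1}).
\]
Lemma \ref{lem:CZ}(2) gives $g\in C^{s-1}$.

Finally, if $\partial D_0$ is smooth, then $\nabla(n\cdot u)-g=u\cdot\nabla n\in C^{s-1}$. This gives the last assertion.\qed

\begin{remark}
Under the assumptions of \cite{LLX} for these three classes, $U_t$ is bounded in $C^s(\R^3)$ for $t\in[0,T]$. Proposition \ref{prop:exp} and Lemma \ref{lem:CZ}(2) then bound $\psi_t\circ\varphi$ in $C^s$ uniformly down to $t=0$, as in \cite{LLX}.
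\end{remark}

\section{Optimality}\label{sec:sharp}

In this section we prove Theorem \ref{thm:sharp}. We fix $t\in(0,T^*)$ after choosing $v_0$, and constants may depend on $t$.

\subsection{The dimension of the singular set}
Let $0<\delta<1$ and $0<d<2\delta$, and define $\ell\in(0,1/2)$ by $4\ell^d=1$. Consider the planar Cantor set obtained by repeatedly replacing a square by its four corner squares of ratio $\ell$. Send it by a bi-Lipschitz chart into a small piece of $\partial D_0$ on which $n\cdot n_0\ge1/2$ for a fixed unit vector $n_0$. Its image $E$ has dimension $d$.

For a square $I$ of generation $j$, let $x_I$ be the image of its center. If $c$ is small, the balls $B(x_I,c\ell^j)$ are pairwise disjoint, and each is at distance at least $c\ell^j$ from $E$. Choose a divergence-free $\zeta\in C_c^\infty(B_c)$ with $\zeta(0)=n_0$, and set
\[
\UU_{\delta,d}(x)=\sum_{j\ge0}\ \sum_{I\text{ of generation }j}\ell^{j(1+\delta)}\zeta\big(\ell^{-j}(x-x_I)\big).
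\]
By interpolation between $H^2$ and $H^3$, generation $j$ has $H^{5/2}$ norm $O(2^j\ell^{j\delta})=O(\ell^{j(\delta-d/2)})$. Hence $\UU_{\delta,d}\in H^{5/2}$.

Let $x_0\in E$. The ball $B(x_0,r)$ meets only bumps with $\ell^j\lesssim r$, and at most $C(r/\ell^j)^d$ bumps of generation $j$. Therefore
\begin{equation}\label{eq:cantor}
|\UU_{\delta,d}(x_0+y)|\lesssim|y|^{1+\delta},\qquad\|\Delta\UU_{\delta,d}\|_{L^3(B(x_0,r))}^3\lesssim\sum_{\ell^j\lesssim r}(r/\ell^j)^d\ell^{3j\delta}\lesssim r^{3\delta}.
\end{equation}

Carry out this construction for all rational pairs $(\delta,d)$, inside pairwise disjoint open balls. Let $\UU$ be the sum of these fields, with positive coefficients so small that $\|\UU\|_{H^{5/2}}$ is as small as we wish. Set $v_0=-\Delta\UU$, so that $U_t=\UU-e^{t\Delta}\UU$.

Fix one pair and a point $x_0$ of its set $E$. By \eqref{eq:cantor}, $\rho_\delta(x_0)>0$ and $Z_t(y)=\UU(x_0+y)+O(r^2)$. Proposition \ref{prop:exp}, with $\delta<a<\min\{1,2\delta\}$, gives on the front
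\[
J\nu\cdot z=n\cdot\UU(x_0+y)+O(r^{1+a}).
\]
Take $y=x_I-x_0$, where $I$ runs through the squares whose images contain $x_0$. Then $|z|\approx r\approx\ell^j$, and $\nu\cdot z\gtrsim|z|^{1+\delta}$ for large $j$. Thus $\psi_t(E)\subset\Sigma_\gamma(t)$ for every $\gamma>\delta$, and $\dim\psi_t(E)=d$ by Lemma \ref{lem:flow}. Letting $\delta\uparrow\gamma$ and $d\uparrow2\gamma$ gives $\dim\Sigma_\gamma(t)\ge2\gamma$. Together with Theorem \ref{thm:main}(2), this proves part (1).\qed

\subsection{Instantaneous blow-up of the Willmore energy}
We place the origin at a highest point of $\partial D_0$, where $n=e_3$.

$\bullet$ Step 1: a straining field. Let
\[
S_1=\nabla\wedge\big((-x_2x_3,\,x_1x_3,\,0)\,e^{-|x|^2/4}\big),\qquad S_\lambda(x)=\lambda^{-1/2}S_1(x/\sqrt\lambda).
\]
Then $\nabla S_1(0)=M:=\mathrm{diag}(-1,-1,2)$. The field $S_\lambda$ equals $\lambda^{5/2}$ times a fixed third-order differential operator applied to the heat kernel at time $\lambda$. Hence
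\[
e^{\tau\Delta}S_\lambda=\Big(\frac\lambda{\lambda+\tau}\Big)^{5/2}S_{\lambda+\tau}.
\]
Set $S=\sum_{j\ge2}c_jS_{4^{-j}}$ with $c_j=1/(\sqrt j\log j)$. The block of $S_{4^{-j}}$ at frequency $2^i$ has $\dot H^{1/2}$ norm $O(2^{-|i-j|/2})$, and $\|S_{4^{-j}}\|_{L^2}=C2^{-j/2}$. Since $(c_j)\in\ell^2$, we get $S\in H^{1/2}$. Summing the explicit formula gives
\begin{equation}\label{eq:S}
|\nabla^ie^{\tau\Delta}S(x)|\lesssim(|x|+\sqrt\tau)^{-1-i},\qquad\nabla e^{\tau\Delta}S(0)=m(\tau)M,
\end{equation}
where $m\ge0$ and $\int_{4^{-j}}^{4^{1-j}}m\dd\tau\gtrsim c_j$.

$\bullet$ Step 2: an oscillating field. Let $\zeta\in C_c^\infty(B_1)$ be divergence-free and equal to $\frac12(x_1^2+x_2^2)e_3$ on $B_{1/2}$. For large $k$, put $N_k=k^{-2}8^k$ and $\ell_k=8^{-9k}$, and choose $x^{k}\in\partial D_0$ with $|x^{k}|=2^{-k}$. Let $\mathcal P_k$ be a maximal $2\ell_k$-separated subset of $\partial D_0\cap B(x^{k},8^{-k})$. Its cardinality is comparable to $(8^{-k}/\ell_k)^2$. Define
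\[
\UU_k(x)=N_k\ell_k^2\sum_{p\in\mathcal P_k}\zeta\Big(\frac{x-p}{\ell_k}\Big),\qquad O_k=\partial D_0\cap\bigcup_{p\in\mathcal P_k}B(p,\ell_k/2).
\]
The bumps have disjoint supports, and
\[
\HH^2(O_k)\approx8^{-2k},\qquad\|\UU_k\|_{H^{5/2}}\lesssim N_k8^{-k}=k^{-2},\qquad\|\Delta\UU_k\|_{L^9}\lesssim N_k\ell_k^{1/9}=k^{-2}.
\]
Let $\UU=\sum_k\UU_k$ and $W=-\Delta\UU\in H^{1/2}\cap L^9$. For any $\epsilon>0$ we take
\[
v_0=\epsilon(S+W).
\]
This field is divergence-free, and smooth outside the origin. Constants below may depend on $\epsilon$ and $t$, but not on $k$ or on $x_0\in O_k$.

$\bullet$ Step 3: the second fundamental form. Take $\delta=2/3$ and $x_0\in O_k$. We have $\|W\|_{L^3(B(x_0,r))}\lesssim r^{2/3}$. By \eqref{eq:S} and $S\in L^3$, we also have $\|S\|_{L^3(B(x_0,r))}\lesssim\min\{2^kr,1\}$. Hence $\rho=\rho_\delta(x_0)\gtrsim2^{-k}$, and $\Lambda^C\rho^{-1}\lesssim4^k$ by \eqref{eq:Lambda}.

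Next, $U_t=\epsilon\big(\int_0^te^{\tau\Delta}S\dd\tau+\UU-e^{t\Delta}\UU\big)$, so \eqref{eq:S} gives $\nabla^2U_t(x_0)=\epsilon\nabla^2\UU_k(x_0)+O(2^k)$. Multiply the expansion \eqref{eq:exp2} by $n$, and let $y\to0$ along $\partial D_0$ in the direction of a unit tangent vector $\xi$. For almost every $x_0\in O_k$, we obtain
\begin{equation}\label{eq:II}
J\,\II(A\xi,A\xi)=\epsilon N_k\,(n\cdot e_3)(\xi_1^2+\xi_2^2)+O(4^k)\approx N_k
\end{equation}
when $k$ is large. In particular $\II$ is positive definite at $\psi_t(x_0)$, and $H\lesssim16^k$ there.

$\bullet$ Step 4: the deformation. We claim that there is $t_0\in(0,t]$ such that, for large $k$ and $x_0\in O_k$,
\begin{equation}\label{eq:strain}
\nabla v(\tau,\psi_\tau(x_0))=\epsilon\,m(\tau)\one_{\{\tau\ge4^{-k}\}}M+e(\tau),\qquad\int_0^{t_0}|e|\dd\tau\le\frac14 .
\end{equation}
First, $\nabla w$, $\nabla b$ and $\nabla e^{\tau\Delta}W$ belong to $L^1_T(L^\infty)$. Second,
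\[
|\nabla h(\tau,\psi_\tau(x_0))-\nabla h(\tau,x_0)|\le\tau\|\nabla^2h(\tau)\|_{L^\infty}\cdot\frac1\tau\int_0^\tau\|v\|_{L^\infty}\dd\tau' .
\]
Both factors are in $L^2(0,T)$, by Lemma \ref{lem:global}, \eqref{eq:class} and Hardy's inequality. So all these terms have small integrals over $(0,t_0)$ if $t_0$ is small. Third, let
\[
\eta=\sup_{\tau\le t_0}\big(\tau\|\nabla e^{\tau\Delta}S\|_{L^\infty}+\tau^{3/2}\|\nabla^2e^{\tau\Delta}S\|_{L^\infty}\big),
\]
which tends to $0$ with $t_0$. By \eqref{eq:S}, the integral over $(0,t_0)$ of $|\nabla e^{\tau\Delta}S(x_0)-m(\tau)\one_{\{\tau\ge4^{-k}\}}M|$ is at most
\[
\int_0^{4^{-k}}\min\{C4^k,\eta/\tau\}\dd\tau+C2^{-k}\int_{4^{-k}}^\infty\eta\,\tau^{-3/2}\dd\tau\lesssim\sqrt\eta .
\]
This proves \eqref{eq:strain}.

Let $L_k=\epsilon\int_{4^{-k}}^{t_0}m\dd\tau$. By Step 1, $L_k\gtrsim\sqrt k/\log k$ for large $k$. Since $M\ge-\Id$ and $m\ge0$, \eqref{eq:strain} gives $|A(t_0)^{-1}|\le e^{L_k+1/4}$ in operator norm. Since $M-2\,\Id\le0$, Duhamel's formula and Gr\"onwall's inequality give
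\[
\big|e^{-2L_k}A(t_0)-e^{L_k(M-2\,\Id)}\big|\le e^{1/4}-1<\tfrac12,
\]
so that $|A(t_0)|\ge\frac12e^{2L_k}$. The flow from $t_0$ to $t$ is bi-Lipschitz. Hence $A=A(t)$ satisfies
\[
|A|\gtrsim e^{2L_k},\qquad J\le|A^{-1}|\lesssim e^{L_k}.
\]
As $\det A=1$, the middle singular value of $A$ equals $|A^{-1}|/|A|\lesssim e^{-L_k}$. Every plane, and in particular the tangent plane at $x_0$, therefore contains a unit vector $\xi$ with $|A\xi|\lesssim e^{-L_k}$.

$\bullet$ Step 5: conclusion. Since $\II$ is positive definite, \eqref{eq:II} with this $\xi$ gives $H\gtrsim J^{-1}e^{2L_k}N_k$. By \eqref{eq:area} and the bound $H\lesssim16^k$,
\[
\int_{\psi_t(O_k)}H^2e^{-\log^\kappa(2+|H|)}\dd\HH^2\gtrsim e^{-Ck^\kappa}\int_{O_k}J^{-1}e^{4L_k}N_k^2\dd\HH^2\gtrsim k^{-4}e^{3L_k-Ck^\kappa}.
\]
For $\kappa<1/2$ the right-hand side tends to infinity. This proves part (2).\qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:global}]
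(1) The statements on $h$ follow from the embedding $H^{1/2}\subset\dot B^{-1}_{\infty,2}$, the heat characterization of Besov spaces \cite{BCD}, and the density of smooth fields in $H^{1/2}$. For $b$, we use $\|K(t)*\theta\|_{L^\infty}\lesssim t^{-1/2}\|\theta\|_{L^3}$, and \eqref{eq:smooth} with $\alpha=0$ and $\alpha'<1$.

(2) The $H^1$ energy inequality is
\[
\frac{\mathrm d}{\mathrm dt}\|\nabla v\|_{L^2}^2\lesssim\|v\|_{L^\infty}^2\|\nabla v\|_{L^2}^2+\|\theta\|_{L^2}^2 .
\]
With \eqref{eq:class}, it gives $\|\nabla v(t)\|_{L^2}^2\lesssim\|\nabla v(\tau)\|_{L^2}^2+1$ for almost every $\tau<t$. Since $v\in L^4_T(H^1)$, we get
\[
t\|\nabla v(t)\|_{L^2}^4\lesssim t+\int_0^t\|\nabla v\|_{L^2}^4\dd\tau .
\]
Thus $t^{1/4}\|v(t)\|_{L^6}$ is bounded and tends to $0$ with $t$. Now use Duhamel's formula on $(t/2,t)$. Convolution with $\nabla K(\sigma)$ maps $L^3$ to $L^{12}$ with norm $C\sigma^{-7/8}$, so $\|v(t)\|_{L^{12}}\lesssim t^{-3/8}$. It maps $L^6$ to $L^\infty$ with norm $C\sigma^{-3/4}$, so $\|v(t)\|_{L^\infty}\lesssim t^{-1/2}$.

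(3) Let $\Delta_j$, $j\ge-1$, be the nonhomogeneous dyadic blocks. Here $(c_j)$ denotes sequences in $\ell^2$ that may change from line to line. By \eqref{eq:class}, $v\otimes v\in L^1_T(H^{3/2})$, so $\|\Delta_j(v\otimes v)\|_{L^1_T(L^\infty)}\le c_j$. The heat estimate on each block gives
\[
\|\Delta_jv\|_{L^\infty_T(L^\infty)}+4^j\|\Delta_jv\|_{L^1_T(L^\infty)}\lesssim\|\Delta_jv_0\|_{L^\infty}+2^jc_j+1\le2^jc_j .
\]
We now apply Bony's decomposition to $v\otimes v$. The paraproduct terms at frequency $2^j$ are bounded in $L^1_T(L^\infty)$ by
\[
\sum_{i\le j-2}\|\Delta_iv\|_{L^\infty_T(L^\infty)}\|\Delta_jv\|_{L^1_T(L^\infty)}\le c_j^2 .
\]
By Bernstein's inequality, the $j$-th block of the remainder is bounded in the same norm by
\[
C2^{3j}\sum_{i\ge j-4}\|\Delta_iv\|_{L^2_T(L^2)}^2\le\sum_{i\ge j-4}2^{3(j-i)}c_i^2 .
\]
Hence $\sum_j\|\Delta_j(v\otimes v)\|_{L^1_T(L^\infty)}<\infty$. Since $\|\nabla\Delta_jw\|_{L^1_T(L^\infty)}\lesssim\|\Delta_j(v\otimes v)\|_{L^1_T(L^\infty)}$, the claim follows.
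\end{proof}

\end{document}
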